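\documentclass[11pt, reqno]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\cA{\mathcal{A}}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\cK{\mathcal{K}}
\def\cN{\mathcal{N}}
\def\eps{\varepsilon}
\def\one{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}

\title{Factor matchings of randomly perturbed lattices\\ attaining the hole probability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Pi$ be obtained by moving the sites of $\Z^d$ by i.i.d.\ random vectors. For $d\ge2$ we construct a factor matching between $\Z^d$ and $\Pi$ whose distance tail is the hole probability of $\Pi$, with the exact constant in the exponent. For symmetric perturbations in $d\ge3$ no further assumption is needed. In the plane slightly more than a logarithmic moment suffices, and a logarithmic moment is necessary. On the line the optimal tail is instead the square root of the hole probability. We also show that, for $d\ge2$, an invariant matching of any aperiodic point process can be replaced by a factor matching with essentially the same tail.
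\end{abstract}

\section{Introduction}

Fix $d\ge1$ and a norm $\|\cdot\|$ on $\R^d$. Write $B_r(x)$ for the closed ball of radius $r$ around $x$, and $B_r=B_r(0)$. Let $(\xi_v)_{v\in\Z^d}$ be independent copies of a random vector $\xi\in\R^d$. The \textbf{perturbed lattice} is the locally finite multiset
\[ \Pi=\{X_v: v\in\Z^d\},\qquad X_v=v+\xi_v. \]
We call the elements of $\Z^d$ \textbf{sites} and those of $\Pi$ \textbf{points}. Coinciding points count as different elements, but $\Pi$ does not record which site a point came from.

A \textbf{perfect matching} is a bijection $M\colon\Z^d\to\Pi$. A random perfect matching is \textbf{invariant} if the law of $(\Pi,M)$ is preserved by the translations of $\Z^d$. It is a \textbf{factor} if it is a measurable function of $\Pi$ that commutes with these translations. Set
\[ p(r)=\P(\|\xi\|>r),\qquad h(r)=\P(\Pi\cap B_r=\emptyset). \]
The canonical matching $v\mapsto X_v$ is invariant and has distance tail $p(r)$. In the other direction, every perfect matching is limited by the \textbf{hole probability} $h$:
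\begin{equation}\label{eq:lower}
\P(\|M(0)\|>r)\ge h(r).
\end{equation}

Spinka and Yakir~\cite{SY} proved that, on a non-amenable unimodular transitive graph, a perturbed vertex set has a factor matching whose tail decays exponentially in the volume of the ball, provided that its symmetries can be broken. For many perturbations this is a power of the hole probability. They note that the corresponding problem on $\Z^d$ is open. The best result there is due to Elboim, Spinka and Yakir~\cite{ESY}. It gives an invariant matching with tail at most $h(r)^c$, for some $c>0$, under two assumptions:
\begin{align}
&\textstyle\int_r^\infty p(t)\,dt\le Crp(r)\quad\text{for all }r\ge1, \tag{Int}\label{Int}\\
&p(2r)\ge p(r)^C\quad\text{for all large }r. \tag{Reg}\label{Reg}
\end{align}
That matching uses extra randomness, and \eqref{Int} forces $\E\|\xi\|<\infty$. The authors of~\cite{ESY} ask whether a factor can do as well. They also conjecture that in the plane the hole probability can be attained for every polynomial tail, including those of infinite mean. We answer the question, prove the conjecture, and find the exact exponent.

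\subsection{Main results}

\begin{thm}\label{thm:main}
Let $d\ge2$. If $d=2$, assume that $\E\log^{1+\delta}(1+\|\xi\|)<\infty$ for some $\delta>0$. Then there is a factor perfect matching $M$ between $\Z^d$ and $\Pi$ such that
\[ \P(\|M(0)\|>4r)\le h(r)\qquad\text{for all large }r. \]
If in addition $\xi$ is symmetric or satisfies \eqref{Reg}, then for every $\eps>0$ the same matching satisfies
\begin{equation}\label{eq:sharp}
\P\big(\|M(0)\|>(1+\eps)r\big)\le h(r)^{1-\eps}\qquad\text{for all large }r.
\end{equation}
\end{thm}

The factor property comes from a general principle, which has nothing to do with perturbed lattices. Call a point process \textbf{aperiodic} if almost surely it is not fixed by any non-zero translation of $\Z^d$.

\begin{thm}\label{thm:factor}
Let $d\ge2$, let $\Pi$ be any aperiodic $\Z^d$-invariant locally finite point process in $\R^d$, and let $M$ be an invariant perfect matching between $\Z^d$ and $\Pi$. Let $\Phi\colon[0,\infty)\to[0,\infty]$ be non-decreasing with $\E\,\Phi(\|M(0)\|)<\infty$. Then there is a factor perfect matching $M'$ with
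\[ \E\,\Phi\big((\|M'(0)\|-\kappa)_+\big)<\infty, \]
where $\kappa$ depends only on the norm.
\end{thm}

\subsection{The optimal tail and the role of the dimension}

Whenever $\log h$ is regularly varying, \eqref{eq:lower} and \eqref{eq:sharp} together give $\P(\|M(0)\|>r)=h(r)^{1+o(1)}$. Since $h(r)=\prod_v\P(v+\xi\notin B_r)$, the exponent is explicit. For standard Gaussian perturbations of $\Z^2$ and the Euclidean norm, the optimal tail is
\[ \exp\big(-(\tfrac{\pi}{12}+o(1))\,r^4\big). \]
If $p(r)=r^{-\alpha+o(1)}$, with any $\alpha>0$ and $d\ge2$, it is
\[ \exp\big(-(\alpha+o(1))\vol(B_r)\log r\big). \]

We deduce Theorem~\ref{thm:main} from a bound that holds in greater generality. Define
\[ q(r)=p(r)\quad\text{if }d\ge3,\qquad q(r)=\E\big[\log(e\|\xi\|/r)\,\one_{\{\|\xi\|>r\}}\big]\quad\text{if }d=2. \]

\begin{thm}\label{thm:general}
Let $d\ge2$. If $d=2$, assume that $\E\log(1+\|\xi\|)<\infty$. Then there is a factor perfect matching $M$ such that, for every $\eps\in(0,1)$ and all large $r$,
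\[ \P\big(\|M(0)\|>(1+\eps)r\big)\le h(r)^{1-\eps}+q(r)^{r^d/\eps}. \]
\end{thm}

Both terms are $e^{-\omega(r^d)}$. In the plane the logarithmic moment is exactly the threshold for such behavior.

\begin{thm}\label{thm:d2}
If $d=2$ and $\E\log(1+\|\xi\|)=\infty$, then every invariant perfect matching has $\E\|M(0)\|^3=\infty$.
\end{thm}

For example, let $d=2$ and $p(r)\sim(\log r)^{-\beta}$. The hole probability is attained when $\beta>1$, while for $\beta\le1$ no invariant matching has a third moment. On the line the exponent changes.

\begin{thm}\label{thm:d1}
Let $d=1$ with the usual norm, and let $\xi$ be symmetric, unbounded and satisfy \eqref{Int}. There is a factor perfect matching such that, for some $C$ and all large integers $n$,
\[ \P(|M(0)|>n+1)\le e^{Cn}h(n)^{1/2}. \]
Conversely, for every invariant perfect matching there is a $C$ such that, for all large $n$,
\[ \E\big(|M(0)|-n+C\big)_+\ge e^{-Cn}h(n)^{1/2}. \]
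\end{thm}

Here $h(n)=e^{-\omega(n)}$, so the factors $e^{\pm Cn}$ are of lower order. Without symmetry, the proof gives a factor matching with tail at most $h(r)^c$ under \eqref{Int} and \eqref{Reg}. The factor question of~\cite{ESY} therefore has a positive answer in every dimension. We do not know whether \eqref{eq:sharp} holds for asymmetric laws that violate \eqref{Reg}, or for planar laws having a logarithmic moment and nothing more.

\subsection{Related works}

For the Poisson process in $d\ge3$, invariant matchings with tail $e^{-cr^d}$ were found by Holroyd, Pemantle, Peres and Schramm~\cite{HPPS}, who also treat the polynomial tails in $d\le2$. Tim\'ar~\cite{Timar} obtained such a matching as a factor, by applying the rounding theorem of Bowen, Kun and Sabok~\cite{BKS} to the allocation of Mark\'o and Tim\'ar~\cite{MT}. The proof of Theorem~\ref{thm:factor} follows Tim\'ar in using that theorem, and it borrows the analysis of extremal fractional matchings from~\cite{BKS}. In~\cite{SY} this role is played by the Lyons--Nazarov algorithm~\cite{LN}, which needs non-amenability. Hole probabilities of dependent perturbations are studied in~\cite{Flimmel}.

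As in~\cite{ESY,SY}, we give each site a random radius and match it within that radius. Verifying Hall's condition with a slowly varying radius and a vector field goes back to Sodin and Tsirelson~\cite{ST1,ST2}. Theorem~\ref{thm:d2} is a variant of the known link between transport and Coulomb energy in the plane~\cite{HL,LRY}.

Two further ideas give the exact exponent. The first is that the inequality $|U+A|\ge|U|+|A|-1$, applied to the level sets of the cost of a hole, shows that no bounded violation of Hall's condition is cheaper than a hole (Lemma~\ref{lem:small}). The second is a surgery which reduces any violation to one whose boundary is long at the local scale (Proposition~\ref{prop:hall}). Such a boundary has enough room to absorb all long jumps, and these are controlled by a stationary flow that exists without any assumption on $\E\|\xi\|$.

\section{A random bipartite graph satisfying Hall's condition}\label{sec:graph}

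In this section and in Section~\ref{sec:lemmas} we assume that $d\ge2$, that $\xi$ is unbounded, and that $\E\log(1+\|\xi\|)<\infty$ if $d=2$. Then $q$ is positive, non-increasing and tends to $0$.

Let $|\cdot|$ be the Euclidean norm, $Q_t(y)=y+[-t,t]^d$ and $\square=[-\frac12,\frac12)^d$. Fix an integer $\kappa$ with $\kappa^{-1}|x|_\infty\le\|x\|\le\kappa|x|_\infty$. Constants $C,c>0$ depend only on $d$ and the norm, unless a subscript says otherwise.

Write
\[ \psi_r(a)=-\log\P(a+\xi\notin B_r),\qquad H(r)=-\log h(r)=\sum_{a\in\Z^d}\psi_r(a). \]
If $\|a\|\le r/2$ then $\psi_r(a)\ge-\log p(r/2)$. If $\|a\|>2r$ and $p(r)\le\frac12$, then $\psi_r(a)\le2\P(a+\xi\in B_r)$. Since $\sum_a\P(a+\xi\in B_r)\le Cr^d$, we get
\begin{equation}\label{eq:H}
\frac{H(r)}{r^d}\to\infty,\qquad H(r)\le Cr^d+\sum_{a\in B_{2r}\cap\Z^d}\psi_r(a)\quad\text{for large }r.
\end{equation}

\subsection{The flow carried by long jumps}

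Given $z\in\R^d$, let $w$ be uniform in $B_{\|z\|}$, let $t$ be uniform in $\square$ and independent of $w$, and let $\gamma$ be the polygonal path $t\to t+w\to t+z$. Define the vector field $\phi_z$ by requiring that $\int\phi_z\cdot f=\E\int_\gamma f\cdot dx$ for all continuous vector fields $f$.

The expected length measure of a segment from $0$ to a uniform point of a centered ball has density at most $C|x|^{1-d}$. We apply this to both segments, using $B_{\|z\|}\subset B_{2\|z\|}(z)$ for the second, and average over $t$. This shows that $\phi_z$ exists and that
\begin{equation}\label{eq:phi}
|\phi_z(x)|\le C\big((1+|x|)^{1-d}+(1+|x-z|)^{1-d}\big)\one_{\{\|x\|\le\|z\|+\kappa\}}.
\end{equation}
In particular $\int|\phi_z|\le C(1+\|z\|)$. Also $\int|\phi_z|^2$ is at most $C$ for $d\ge3$ and at most $C\log(2+\|z\|)$ for $d=2$. For a Lipschitz function $g$ put $\bar g(x)=\int_\square g(x+t)\,dt$. Then
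\begin{equation}\label{eq:phi2}
\int\phi_z\cdot\nabla g=\bar g(z)-\bar g(0),\qquad \sum_{v\in\Z^d}\phi_z(x-v)=z\quad\text{for a.e. }x.
\end{equation}
The first identity is clear for smooth $g$ and extends by mollification. The second holds because $t+v$, summed over $v$, is distributed according to Lebesgue measure.

For an integer $n\ge1$ define
\[ Y_{n,v}(x)=\phi_{\xi_v}(x-v)\,\one_{\{\|\xi_v\|>n\}},\qquad F_n=\sum_{v\in\Z^d}\big(Y_{n,v}-\E Y_{n,v}\big). \]
The summands are independent and centered. For a cube $W$ of side at least $1$ we have $\sum_v\E\int_W|Y_{n,v}|^2\le C\vol(W)\,\E\int|\phi_\xi|^2<\infty$. Hence the series converges in $L^2(W)$, almost surely and in mean square, and
\begin{equation}\label{eq:meanF}
\E\int_W|F_n|\le C_\xi\vol(W).
\end{equation}
By \eqref{eq:phi2} and the identity $\sum_v\bar g(v+z)=\int g$, the following hold almost surely for all compactly supported Lipschitz $g$ and all $m\le n$:
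\begin{align}
\int F_m\cdot\nabla g&=\sum_{v:\,\|\xi_v\|>m}\big(\bar g(X_v)-\bar g(v)\big),\label{eq:div}\\
F_m-F_n&=\sum_{v:\,m<\|\xi_v\|\le n}\phi_{\xi_v}(\cdot-v)-\E\big[\xi\,\one_{\{m<\|\xi\|\le n\}}\big].\label{eq:scales}
\end{align}

\subsection{The bipartite graph}

Given $\eta\in(0,\frac1{40})$, a site $y$ and an integer $n\geq1$, set
\[ s=\eta n,\qquad L=\eta^{-d-2}n,\qquad W=Q_{6L}(y). \]
Consider the following two conditions.
\begin{itemize}
\item[(G1)] Every set $U$ of sites in $W$ has at least $|U|$ points within distance $n+2s$ of it. Every set $P$ of points in $W$ has at least $|P|$ sites within distance $n+2s$ of it.
\item[(G2)] $\displaystyle Z(y,n):=\#\{v\in W\cap\Z^d:\|\xi_v\|>n\}+\frac1L\int_W|F_n|\le\frac{n^d}{\eta}$.
\end{itemize}
The next two lemmas contain the probabilistic estimates we need. They are proved in Section~\ref{sec:lemmas}.

\begin{lemma}\label{lem:small}
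For fixed $\eta$ and all large $n$, condition {\rm(G1)} fails with probability at most $h(n)^{1-2\eta}$.
\end{lemma}

\begin{lemma}\label{lem:long}
For fixed $\eta$ and all large $n$, condition {\rm(G2)} fails with probability at most $q(n)^{cn^d/\eta}$. The constant $c$ does not depend on $\eta$.
\end{lemma}

We let $\eta$ decrease slowly with the scale. Fix a large integer $k_0$, depending only on $d$ and the norm. Choose integers $n_{k_0}<n_{k_0+1}<\cdots$ such that, for $\eta=2^{-k}$ and all $n\ge n_k$, both lemmas apply and
\begin{equation}\label{eq:params}
n\ge\eta^{-d-3},\qquad L^{d-1}\,\E\big[\|\xi\|\,\one_{\{\|\xi\|\le n\}}\big]\le n^d.
\end{equation}
This is possible because the last expectation is $o(n)$. The first condition gives $s\ge1/\eta$ and $L\le\eta n^2$. Put $n_*=n_{k_0}$, and $\eta_n=2^{-k}$ for $n_k\le n<n_{k+1}$, so that $\eta_{n+1}\in\{\eta_n,\eta_n/2\}$.

For $n\ge n_*$, call $(y,n)$ \textbf{good} if (G1) and (G2) hold with $\eta=\eta_n$, and \textbf{bad} otherwise. For a site $u$ define
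\begin{gather*}
\rho_u=\max\Big\{n_*,\ \sup_{(y,n)\text{ bad}}\Big(n+1-\frac{\|u-y\|}{(n+1)^2}\Big)\Big\},\\
N_u=\lfloor\rho_u\rfloor,\qquad S_u=\eta_{N_u}N_u,\qquad R_u=N_u+10S_u.
\end{gather*}
The bipartite graph $\cG$ joins a site $u$ to a point $x$ whenever $\|x-u\|\le R_u$.

\begin{lemma}\label{lem:tail}
For every $\eps\in(0,1)$ and all large integers $m$,
\[ \P(N_0>m)\le e^{-m}\big(h(m)^{1-\eps}+q(m)^{m^d/\eps}\big). \]
\end{lemma}

\begin{proof}
If $N_0>m\ge n_*$, there is a bad pair $(y,n)$ with $n\ge m$ and $\|y\|\le(n+1)^3$. Therefore
\[ \P(N_0>m)\le\sum_{n\ge m}Cn^{3d}\big(h(n)^{1-2\eta_n}+q(n)^{cn^d/\eta_n}\big). \]
The functions $h$ and $q$ are non-increasing, and $\eta_n\to0$. By \eqref{eq:H}, for large $m$ the two terms in the parentheses are at most $h(m)^{1-\eps}e^{-2n}$ and $q(m)^{m^d/\eps}e^{-2n}$. Summing over $n$ gives the claim.
\end{proof}

In particular, all the $N_u$ are almost surely finite. The pair $(u,N_u)$ is good, since a bad pair $(u,n)$ forces $N_u\ge n+1$. If $\rho_u>\rho_y$, then the bad pairs that nearly attain the supremum at $u$ have $n+1\ge\rho_u$, and so $\rho_u-\rho_y\le\|u-y\|/\rho_u^2$. Consequently, for all sites $u,y$,
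\begin{equation}\label{eq:slow}
|N_u-N_y|\le\big\lceil\|u-y\|/N_y^2\big\rceil.
\end{equation}

By the \textbf{parameters at $y$} we mean $n=N_y$, $\eta=\eta_n$ and the corresponding $s,L,W$. With these parameters, \eqref{eq:slow} gives
\begin{equation}\label{eq:near}
|N_u-n|\le1,\quad \tfrac13s\le S_u\le3s,\quad n+2s\le R_u\le2n\qquad\text{if }\|u-y\|\le n^2.
\end{equation}
If instead $\|u-y\|>n^2$, then $N_u\le\|u-y\|/10$. As $W\subset B_{n^2/2}(y)$, it follows that
\begin{equation}\label{eq:far}
B_{2N_u}(u)\cap W=\emptyset\qquad\text{if }\|u-y\|>n^2.
\end{equation}
Since $R_u\le2N_u$, every site whose ball $B_{R_u}(u)$ meets $W$ satisfies \eqref{eq:near}. We use this below without further comment.

\subsection{Hall's condition}

Let $\cN(U)$ be the set of points adjacent in $\cG$ to some site of $U$.

\begin{prop}\label{prop:hall}
Almost surely, $|\cN(U)|\ge|U|$ for every finite $U\subset\Z^d$.
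\end{prop}

\begin{proof}
For a finite set $U$ of sites, define
\[ U^+=\{v\in\Z^d:\|v-u\|\le S_u\text{ for some }u\in U\}. \]
Let $\partial U^+$ be the set of sites of $U^+$ having a lattice neighbor outside $U^+$. Suppose that the proposition fails, and among all finite $U$ with $|\cN(U)|<|U|$ choose one that minimizes $|\partial U^+|$. Note that $\partial U^+\neq\emptyset$.

\medskip\noindent\emph{Step 1: the boundary has no small pieces.}
Let $y\in\partial U^+$, take the parameters at $y$, and put $D=10\kappa n$. We claim that, for every integer $j\ge1$ with $(4j+2)D\le L$, the annulus
\[ \cA_j=\{v\in\Z^d:(4j-1)D\le|v-y|_\infty\le(4j+1)D\} \]
meets $\partial U^+$. Suppose that it does not. Since $d\ge2$, the annulus is connected, so it is either disjoint from $U^+$ or contained in it. Let $Q=Q_{4jD}(y)\cap\Z^d$. The edges of $\cG$ that end in $W$ have $\ell^\infty$-length at most $D/5$.

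If $\cA_j\cap U^+=\emptyset$, put $U'=U\setminus Q$. Then $\cN(U')$ and $\cN(U\cap Q)$ are disjoint, and $|\cN(U\cap Q)|\ge|U\cap Q|$ by (G1) and \eqref{eq:near}. Hence $|\cN(U')|<|U'|$. In this case $(U')^+=U^+\setminus Q$.

If $\cA_j\subset U^+$, put $U'=U\cup Q$ and $P=\cN(U')\setminus\cN(U)$. A point lying within $\ell^\infty$-distance $1$ of $\cA_j$ is within distance $S_u+\kappa\le R_u$ of some $u\in U$, so it is not in $P$. As $P$ lies within $\ell^\infty$-distance $D/5$ of $Q$, we conclude that $P\subset Q_{(4j-1)D}(y)$. By (G1), at least $|P|$ sites are within distance $n+2s$ of $P$. These sites belong to $Q$. They do not belong to $U$, because they are adjacent to $P$ in $\cG$. Thus $|U'|-|U|\ge|P|$, and again $|\cN(U')|<|U'|$. In this case $(U')^+=U^+\cup Q$.

In both cases $\partial(U')^+\subset\partial U^+\setminus Q$. Since $y\in\partial U^+\cap Q$, this contradicts the choice of $U$.

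\medskip\noindent\emph{Step 2: a long boundary gives room.}
With $y$ as in Step 1, we claim that
\begin{equation}\label{eq:gain}
\big|(U^+\setminus U)\cap Q_L(y)\big|\ge c\,n^d/\eta^2.
\end{equation}
Take a site of $\partial U^+\cap\cA_j$ and a neighbor $w\notin U^+$ of it. The ball $B_{s/4}(w)$ contains no site of $U$, while some $u\in U$ has $S_u<\|w-u\|\le S_u+\kappa$. Consider the ball of radius $s/12$ centered at the point of the segment $[w,u]$ at distance $s/6$ from $w$. As $s\ge12\kappa$, this ball lies in both $B_{s/4}(w)$ and $B_{S_u}(u)$. So it contains at least $cs^d$ sites, all in $U^+\setminus U$. The balls obtained for different $j$ are disjoint and lie in $Q_L(y)$. There are at least $c\eta^{-d-2}$ values of $j$, and \eqref{eq:gain} follows.

Now go through the cubes $Q_L(y)$, $y\in\partial U^+$, in order of decreasing size, keeping each one that is disjoint from those already kept. Let $y_i$ be the centers of the chosen cubes. In the rest of the proof, $n_{(i)},\eta_{(i)},L_i$ denote the parameters at $y_i$. The cubes $Q_{2L_i}(y_i)$ cover $\partial U^+$, and by \eqref{eq:gain},
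\begin{equation}\label{eq:gain2}
|U^+|-|U|\ge c\sum_i n_{(i)}^d/\eta_{(i)}^2.
\end{equation}

\medskip\noindent\emph{Step 3: the loss caused by long jumps.}
Let $\Omega=U^++\square$ and define
\[ g(x)=\one_\Omega(x)\,\min\Big\{1,\ \min_i\frac{\dist_\infty(x,Q_{3L_i}(y_i))}{L_i}\Big\}. \]
This function vanishes near $\partial\Omega$, so it is Lipschitz. It equals $\one_\Omega$ outside $\bigcup_iQ_{4L_i}(y_i)$, and $|\nabla g|\le C\sum_iL_i^{-1}\one_{Q_{4L_i}(y_i)}$.

Call a site $v$ \textbf{long} if $\|\xi_v\|>N_v+1$. Suppose that $v\in U^+$ is not long, and choose $u\in U$ with $\|v-u\|\le S_u$. Then $\|X_v-u\|\le N_u+2+S_u\le R_u$, so $X_v\in\cN(U)$. Also $X_v\in\cN(U)$ whenever $\bar g(X_v)>0$, since $X_v$ is then within distance $\kappa$ of $U^+$. As $\bar g\le1$, we obtain
\begin{align}
|\cN(U)|&\ge|U^+|-\sum_{v\text{ long}}\one_{U^+}(v)+\sum_{v\text{ long}}\bar g(X_v)\notag\\
&=|U^+|-\sum_{v\text{ long}}\big(\one_{U^+}(v)-\bar g(v)\big)+\sum_{v\text{ long}}\big(\bar g(X_v)-\bar g(v)\big).\label{eq:count}
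\end{align}
In the first sum of \eqref{eq:count}, each term lies in $[0,1]$ and vanishes unless $v\in Q_{5L_i}(y_i)$ for some $i$. A long site in that cube has $\|\xi_v\|>n_{(i)}$. Hence the first sum is at most $\sum_iZ(y_i,n_{(i)})$.

By \eqref{eq:div} and \eqref{eq:phi2}, the second sum equals $\int F\cdot\nabla g$, where
\[ F=F_{n_*}-\sum_{v:\,n_*<\|\xi_v\|\le N_v+1}\phi_{\xi_v}(\cdot-v). \]
This last sum is locally finite by \eqref{eq:far}. Fix $i$ and drop it from the notation. By \eqref{eq:scales},
\[ F=F_n-\E\big[\xi\,\one_{\{n_*<\|\xi\|\le n\}}\big]+\sum_v\phi_{\xi_v}(\cdot-v)\big(\one_{\{n_*<\|\xi_v\|\le n\}}-\one_{\{n_*<\|\xi_v\|\le N_v+1\}}\big). \]
Suppose that the term of $v$ does not vanish on $Q_{4L}(y)$. By \eqref{eq:phi} and \eqref{eq:far} we have $\|v-y\|\le n^2$. Then \eqref{eq:near} gives $n<\|\xi_v\|\le n+2$, and \eqref{eq:phi} gives $v\in W$. Each such term has $L^1$-norm at most $Cn\le CL$. Using \eqref{eq:params} for the constant vector, we get
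\[ \frac1L\int_{Q_{4L}(y)}|F|\le C\big(Z(y,n)+n^d\big). \]

\medskip\noindent\emph{Step 4: conclusion.}
Each pair $(y_i,n_{(i)})$ satisfies (G2). So \eqref{eq:gain2}, \eqref{eq:count} and the bounds of Step 3 yield
\[ |\cN(U)|-|U|\ge\sum_i n_{(i)}^d\Big(\frac{c}{\eta_{(i)}^2}-\frac{C}{\eta_{(i)}}\Big). \]
Since $\eta_{(i)}\le2^{-k_0}$, the right-hand side is positive when $k_0$ is large. This contradicts $|\cN(U)|<|U|$.
\end{proof}

\section{From invariant matchings to factor matchings}

We use the \textbf{mass transport principle}: if $f\colon\Z^d\times\Z^d\to[0,\infty]$ is invariant under diagonal translations, then $\sum_vf(0,v)=\sum_vf(v,0)$. A \textbf{graphing} is a Borel graph on a standard probability space that satisfies the analogous identity. It is \textbf{hyperfinite} if, off a null set, its connectedness relation is an increasing union of finite Borel equivalence relations. A \textbf{fractional perfect matching} is a non-negative weight on the edges which sums to $1$ at every vertex.

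\begin{thm}[{Bowen--Kun--Sabok~\cite[Theorem~1.1]{BKS}}]\label{thm:BKS}
Let $\cH$ be a hyperfinite bipartite graphing whose components are one-ended. If $\cH$ has a measurable fractional perfect matching that is positive on every edge, then it has a measurable perfect matching, up to a null set.
\end{thm}

Conditioning an invariant matching on $\Pi$ produces a fractional factor matching. Its support, however, may contain arbitrarily long edges of tiny weight, and rounding could select these. We therefore pass to an extremal fractional matching first.

\begin{proof}[Proof of Theorem~\ref{thm:factor}]
Adding to $\Phi$ a slowly growing function, we may assume that $\Phi(t)\to\infty$. The existence of $M$ and mass transport give $\E|\Pi\cap\square|=1$.

Consider the fractional perfect matchings $\tau(u,x)$ between sites and points that are factors of $\Pi$. We regard them as elements of the Hilbert space with squared norm $\E\sum_x\tau(0,x)^2$. The \textbf{cost} of $\tau$ is $\E\sum_x\tau(0,x)\Phi(\|x\|)$. Let $\cK_b$ be the set of those with cost at most $b$. It is non-empty for some finite $b$, as witnessed by $\tau(u,x)=\P(M(u)=x\mid\Pi)$.

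The set $\cK_b$ is convex and bounded. It is also closed. Indeed, a limit $\tau$ of elements of $\cK_b$ has cost at most $b$ and all vertex sums at most $1$, by Fatou's lemma. The inequality $\E\sum_{\|x\|\le t}\tau(0,x)\ge1-b/\Phi(t)$ holds on $\cK_b$ and passes to the limit. So the sums at the sites equal $1$, and by mass transport so do the sums at the points. Thus $\cK_b$ is weakly compact. The infimum $b$ of the costs is therefore attained, and by the Krein--Milman theorem the corresponding set $\cK_b$ has an extreme point $\tau$.

Call an edge \textbf{fractional} if $0<\tau<1$ on it. We claim that almost surely the fractional edges contain no cycle. Fix a Borel injection of the configuration space into $[0,1]$, and label each site $u$ by the image of $\Pi-u$. By aperiodicity, the labels are distinct. If the claim fails, there are an integer $m$ and a dyadic interval $I$ such that, with positive probability, a given site $u$ has both of the following properties:
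\begin{itemize}
\item it lies on a cycle contained in $B_m(u)$ whose weights are all in $[\frac1m,1-\frac1m]$;
\item it is the only site of $B_{2m}(u)$ with label in $I$.
\end{itemize}
Let each such site choose one such cycle by a fixed equivariant rule. The chosen cycles are disjoint. Adding and subtracting $\frac1m$ alternately along them, in the two possible ways, writes $\tau$ as the average of two different fractional perfect matchings. Both have cost at least $b$, hence exactly $b$. This contradicts extremality.

So the fractional edges form a forest. In a box, the number of its edges is at most the number of its non-isolated vertices. Letting the box grow, we see that the intensity of edges is at most the intensity of non-isolated vertices. No vertex has degree $1$, so by mass transport every non-isolated vertex has degree exactly $2$. The components are thus bi-infinite paths, along which the weights alternate between some $t$ and $1-t$. Round the weights to the nearest integer on every path with $t\ne\frac12$. This gives a factor fractional perfect matching $\tau'\le2\tau$ with values in $\{0,\frac12,1\}$. If $T_u$ is the length of the longest edge at $u$ with $\tau'>0$, then $\E\,\Phi(T_0)\le4b$.

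Finally, define
\[ \tau''(u,x)=\frac1{2d+1}\sum_{u'\in\Z^d:\,|u'-u|\le1}\tau'(u',x). \]
This is again a fractional perfect matching. Let $\cH$ be its support, a graph of bounded degree. Neighboring sites have a common neighbor in $\cH$, and every point is adjacent to a site. Since the complement of a box in $\Z^d$ is connected, $\cH$ is connected and one-ended.

Root $\cH$ at the origin or at a point of $\Pi\cap\square$, and recenter by translations of $\Z^d$. By aperiodicity, this defines a bipartite graphing whose components are copies of $\cH$. It is hyperfinite, because orbit relations of measure-preserving actions of $\Z^d$ are hyperfinite~\cite{OW} and each cell contains finitely many points. Theorem~\ref{thm:BKS} now gives a factor perfect matching $M'$ contained in $\cH$. It satisfies $\|M'(0)\|\le\kappa+\max_{|u|\le1}T_u$, and therefore $\E\,\Phi((\|M'(0)\|-\kappa)_+)\le4b(2d+1)$.
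\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
If $\xi$ is constant, the canonical matching is a factor. Otherwise $\Pi$ is aperiodic. Indeed, $\Pi$ is a factor of an i.i.d.\ process, hence mixing, so a period occurring with positive probability would make all point counts deterministic. But the count in a bounded set $K$ with $0<\P(\xi\in K)<1$ is a sum of independent indicators and has positive variance.

If $\xi$ is bounded, apply Theorem~\ref{thm:factor} to the canonical matching, with a function $\Phi$ that is infinite beyond the bound on $\|\xi\|$. This gives a factor matching of bounded range. We may thus assume that $\xi$ is unbounded.

The graph $\cG$ has finite degrees at the sites. By Proposition~\ref{prop:hall} and Hall's theorem, there is an injection $\pi\colon\Z^d\to\Z^d$ with $\|X_{\pi(u)}-u\|\le R_u$ for all $u$. We choose the lexicographically first one, and make it invariant by averaging, as in~\cite{ESY}. The variable $\|\pi(u)-u\|$ is bounded by an almost surely finite variable whose law does not depend on $u$. So the averages of the law of $((\xi_v),(R_v),\pi)$ over translations in growing boxes are tight. Any limit is invariant and has the correct marginal for $((\xi_v),(R_v))$. Under it $\pi$ is still an injection with $\|X_{\pi(u)}-u\|\le R_u$, since these conditions are closed. By mass transport $\pi$ is onto. Thus $M_1(u)=X_{\pi(u)}$ is an invariant perfect matching with $\|M_1(0)\|\le R_0$.

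Let $t_j=\P(\|M_1(0)\|>j)$. Apply Theorem~\ref{thm:factor} with $\Phi(t)=\sum_{1\le j<t}(j^2t_j)^{-1}$, for which $\E\,\Phi(\|M_1(0)\|)\le\sum_jj^{-2}$. By Markov's inequality, the resulting factor matching $M$ satisfies
\[ \P(\|M(0)\|>j+\kappa)\le C_\xi\,j^2\,\P(R_0>j)\qquad\text{for all }j\ge1. \]
Given $\eps$ and a large $r$, take $m=\lceil r\rceil$ and $j=\lceil(1+\eps/2)m\rceil$. Since $\eta_n\to0$, the event $\{R_0>j\}$ implies $\{N_0>m\}$. Also $j+\kappa\le(1+\eps)r$. The theorem now follows from Lemma~\ref{lem:tail} and the monotonicity of $h$ and $q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $M$ be the matching of Theorem~\ref{thm:general}. We may assume that $\xi$ is unbounded. For $d=2$, H\"older's inequality gives $q(r)\le C_\xi\,p(r)^{\delta/(1+\delta)}$. So in every dimension $q(r)\le p(r)^{c_\xi}$ for large $r$.

For $a\in B_{2r}$ we have $\P(a+\xi\notin B_r)\ge p(3r)$. If $\xi$ is symmetric, this probability is also at least $p(r)/2$, because $\|\xi\|>r$ implies $\max\{\|a+\xi\|,\|a-\xi\|\}>r$. By \eqref{eq:H}, for large $r$,
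\begin{equation}\label{eq:hp}
h(r)\ge p(3r)^{Cr^d}\ \text{ always},\qquad h(r)\ge p(r)^{C_\xi r^d}\ \text{ under symmetry or \eqref{Reg}}.
\end{equation}
In the latter case $q(r)^{r^d/\eps}\le h(r)$ once $\eps$ is small, and \eqref{eq:sharp} follows.

In general, $B_{3r}$ contains two disjoint lattice translates of $B_r$. The product formula for hole probabilities and the inequality $1-\alpha-\beta\le(1-\alpha)(1-\beta)$ then give $h(3r)\le h(r)^2$. Apply Theorem~\ref{thm:general} at radius $3r$ with a small $\eps$. By \eqref{eq:hp}, for large $r$,
\[ \P(\|M(0)\|>4r)\le h(r)^{2-2\eps}+h(r)^2\le h(r).\qedhere \]
\end{proof}

\section{Proofs of supporting lemmas}\label{sec:lemmas}

Here $\eta$ is fixed and $n$ is large. By invariance we take $y=0$.

\subsection{Small sets cost as much as a hole}

For non-empty finite sets $U,A\subset\Z^d$ we have
\begin{equation}\label{eq:sumset}
|U+A|\ge|U|+|A|-1.
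\end{equation}
Indeed, in the lexicographic order, the sets $U+\min A$ and $\max U+A$ have exactly one element in common.

\begin{proof}[Proof of Lemma~\ref{lem:small}]
Let $I=B_{2n}\cap\Z^d$, and for $t\ge0$ let $A_t=\{a\in I:\psi_n(a)>t\}$. By \eqref{eq:H},
\[ H':=\int_0^\infty|A_t|\,dt=\sum_{a\in I}\psi_n(a)\ge H(n)-Cn^d. \]
To a jump $z\in\R^d$ we assign the cost
\[ \chi(z)=\max\big(\{0\}\cup\{\psi_n(a):a\in I,\ \|a+z\|>n+s\}\big). \]
Thus $\chi(z)\le t$ if and only if $z+A_t\subset B_{n+s}$.

A maximal $s$-separated subset of $A_t$ has at most $C_\eta$ elements. If $\chi(\xi)>t$, one of these elements satisfies $\|a+\xi\|>n$. For each of them this has probability $e^{-\psi_n(a)}<e^{-t}$. Hence $\P(\chi(\xi)>t)\le C_\eta e^{-t}$, and so $\E e^{(1-\eta)\chi(\xi)}\le C_\eta$.

Call a site $v$ \textbf{relevant} if $v$ or $X_v$ lies in $Q_{7L}(0)$, and let $\Sigma$ be the sum of $\chi(\xi_v)$ over relevant $v$. For each $z$, at most $CL^d$ sites $v$ have $v$ or $v+z$ in this cube. By independence,
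\[ \E e^{(1-\eta)\Sigma}\le\exp\Big(\sum_v\E\big[e^{(1-\eta)\chi(\xi_v)}\one_{\{v\text{ relevant}\}}\big]\Big)\le e^{C_\eta n^d}. \]
Since $H(n)/n^d\to\infty$, Markov's inequality gives
\[ \P(\Sigma\ge H')\le e^{C_\eta n^d-(1-\eta)H'}\le h(n)^{1-2\eta}. \]

It remains to show that $\Sigma<H'$ implies (G1). Let $J_t$ be the set of relevant $v$ with $\chi(\xi_v)>t$, so that $\Sigma=\int_0^\infty|J_t|\,dt$. If $\Sigma<H'$, there is a level $t$ with $|J_t|<|A_t|$. Write $J=J_t$ and $A=A_t$. Then
\begin{equation}\label{eq:options}
\|X_v-(v-a)\|\le n+s\qquad\text{for all relevant }v\notin J\text{ and all }a\in A.
\end{equation}

Let $U$ be a non-empty set of sites in $W$. Every $v\in U+A$ is relevant. By \eqref{eq:options}, the points $X_v$ with $v\in(U+A)\setminus J$ are within distance $n+s$ of $U$. By \eqref{eq:sumset} there are at least $|U|+|A|-1-|J|\ge|U|$ of them.

Now let $P=\{X_v:v\in V\}$ be a non-empty set of points in $W$, so that every $v\in V$ is relevant. If $V\not\subset J$, the sites of $(V\setminus J)-A$ are within distance $n+s$ of $P$, and there are at least $|V|-|J|+|A|-1\ge|V|$ of them. If $V\subset J$, then $|P|<|A|$. There are more than $|I|$ relevant sites, so some $z$ satisfies $z+A\subset B_{n+s}$. Pick $x\in P$ and a site $u$ with $\|x-z-u\|\le\kappa$. The $|A|$ sites of $u-A$ are then within distance $n+s+\kappa\le n+2s$ of $x$.
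\end{proof}

\subsection{Large deviations for long jumps}

\begin{proof}[Proof of Lemma~\ref{lem:long}]
Write $Z=Z(0,n)$. By \eqref{eq:meanF}, for large $n$,
\[ \E Z\le CL^dp(n)+C_\xi L^{d-1}\le n^d. \]
We bound the fluctuations of $Z$ by Yurinskii's martingale method~\cite{Yur}. Set
\[ Z_v=\one_{\{v\in W,\ \|\xi_v\|>n\}}+\frac1L\int_W|Y_{n,v}|,\qquad \omega(a)=(1+|a|/L)^{1-d}. \]
We have $\int_W(1+|x-a|)^{1-d}\,dx\le CL\,\omega(a)$. So \eqref{eq:phi} gives
\[ Z_v\le C\big(\omega(v)+\omega(X_v)\big)\,\one_{\{\|\xi_v\|>n\}}\,\one_{\{|v|,|X_v|\le C(L+\|\xi_v\|)\}}. \]
In particular $Z_v\le C_0$, where $C_0$ does not depend on $\eta$ or $n$. The sum of $\omega^2$ over the elements of norm at most $T$ in any translate of $\Z^d$ is at most $CL^d$ if $d\ge3$, and at most $CL^2\log(2+T/L)$ if $d=2$. As $L\ge n$, in both cases
\[ \sum_v\E Z_v^2\le CL^dq(n). \]

Reveal the variables $\xi_v$ one at a time, and let $\Delta_v$ be the corresponding martingale differences of $Z$. In the definition of $Z$, replace by zero both the indicator counting $v$ and the term $Y_{n,v}$, but keep $\E Y_{n,v}$. The resulting variable is independent of $\xi_v$ and differs from $Z$ by at most $Z_v$. Since $Z_v$ is a function of $\xi_v$ alone, it follows that $|\Delta_v|\le2C_0$ and that the conditional variance of $\Delta_v$ is at most $\E Z_v^2$. Using $e^x\le1+x+x^2e^{|x|}$ and Fatou's lemma, we get for every $\theta>0$
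\[ \E e^{\theta(Z-\E Z)}\le\exp\big(C\theta^2e^{2C_0\theta}L^dq(n)\big). \]
Take $\theta=\log(1/q(n))/(4C_0)$. Then $\theta\to\infty$ and $\theta^2e^{2C_0\theta}q(n)=\theta^2\sqrt{q(n)}\to0$. So the right-hand side is at most $e^{n^d}$ for large $n$, and
\[ \P(Z>n^d/\eta)\le\exp\big(n^d-\theta(\eta^{-1}-1)n^d\big)\le\exp\Big(-\frac{\theta n^d}{2\eta}\Big)=q(n)^{n^d/(8C_0\eta)}.\qedhere \]
\end{proof}

\section{Obstructions in dimensions two and one}

\begin{proof}[Proof of Theorem~\ref{thm:d2}]
Suppose that $M$ is invariant and $\E\|M(0)\|^3<\infty$. Moving each point to the nearest site changes distances by a bounded amount, so we may assume that $\xi\in\Z^2$.

Send a unit flow from each site $u$ to $M(u)$, first horizontally and then vertically. Let $\lambda_u$ be the length of this path, and let $T$ be the number of paths through the origin. These paths start at distinct sites $u$ and have $\lambda_u\ge|u|$. So their squared lengths add up to at least $cT(T-1)$. By mass transport,
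\[ c\,\E[T(T-1)]\le\E\big[\lambda_0^2(\lambda_0+1)\big]<\infty. \]
Hence the net flows $Y_i(v)$ along the edges $(v,v+e_i)$, $i=1,2$, are stationary square-integrable fields. Let $\nu_1,\nu_2$ be their spectral measures on the torus $[-\pi,\pi]^2$. If $\ell_v$ is the number of points at $v$, then
\[ \ell_v-1=\sum_{i=1}^2\big(Y_i(v-e_i)-Y_i(v)\big). \]

Let $\xi'$ be an independent copy of $\xi$. The covariance of $\ell_0$ and $\ell_v$ is $\one_{\{v=0\}}-\P(\xi-\xi'=v)$. So the field $\ell-1$ has spectral density $\sigma(k)=\E[1-\cos(k\cdot(\xi-\xi'))]$. The last display now implies that
\[ \int|f(k)|^2\sigma(k)\,\frac{dk}{(2\pi)^2}\le2\int|f(k)|^2|k|^2\,d(\nu_1+\nu_2)(k) \]
for trigonometric polynomials $f$, and hence for all continuous $f$ on the torus. Taking $|f|^2=(|k|^2+t)^{-1}$ and letting $t\downarrow0$ gives $\int\sigma(k)|k|^{-2}\,dk<\infty$. For $z\in\Z^2$ we have $\int(1-\cos(k\cdot z))|k|^{-2}\,dk\ge c\log(1+|z|)$. Therefore $\E\log(1+|\xi-\xi'|)<\infty$. Fixing a typical value of $\xi'$ shows that $\E\log(1+\|\xi\|)<\infty$.
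\end{proof}

On the line an annulus is disconnected, and Step 1 of Proposition~\ref{prop:hall} has no analogue. A large flux across a single location already forces a long edge, and it costs only half as much as a hole.

\begin{proof}[Proof of Theorem~\ref{thm:d1}]
In this proof constants may depend on the law of $\xi$. Put $G(n)=\prod_{j=0}^{n-1}p(j)$. By symmetry, $\P(|a+\xi|>n)$ lies between $\frac12p(n-|a|)$ and $p(n-|a|)$ when $|a|\le n$, and it is at least $\frac12$ when $|a|>n$. As in \eqref{eq:H}, the sites with $|a|>n$ contribute a factor between $e^{-Cn}$ and $1$ to $h(n)$. Hence
\begin{equation}\label{eq:G}
e^{-Cn}G(n+1)^2\le h(n)\le G(n)^2.
\end{equation}

Since $\E|\xi|<\infty$, the flux
\[ J(t)=\#\{v:v\le t<X_v\}-\#\{v:X_v\le t<v\} \]
is finite and integrable. For $a<b$ it satisfies
\begin{equation}\label{eq:flux}
|\Pi\cap(a,b]|=|\Z\cap(a,b]|+J(a)-J(b).
\end{equation}
So $J(0)-J(j)$ is determined by $\Pi$. Averaging over $j$ and using the ergodic theorem shows that $J$ itself is a factor of $\Pi$.

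By \eqref{eq:flux}, we can list the points in increasing order as $(x_k)_{k\in\Z}$ in such a way that $x_k\le t$ if and only if $k\le\lfloor t\rfloor-J(t)$. Then $M(k)=x_k$ is a factor perfect matching. If $|M(0)|>n$, then $J(n)>n$ or $J(-n)\le-n$. In either case at least $n$ jumps cross a given integer in a given direction. The number of such jumps is a sum of independent indicators, with means at most $p(0),p(1),\dots$. We take a union bound over $n$-element sets of indices, sorted by the number $m$ of indices that are at least $n$. This gives
\[ \P(|M(0)|>n)\le2\sum_{m=0}^n\binom nm\frac{G(n)}{p(n-1)^m}\cdot\frac{\big(\sum_{j\ge n}p(j)\big)^m}{m!}\le e^{Cn}G(n), \]
since $\sum_{j\ge n}p(j)\le Cn\,p(n-1)$ by \eqref{Int}. Together with \eqref{eq:G}, this proves the upper bound.

The estimate $e^{Cn}G(n)$ did not use symmetry. For large $n$ it is at most $p(n/2)^{n/4}$, while always $h(n)\ge p(3n)^{Cn}$. Under \eqref{Reg} it is therefore at most $h(n)^c$, as claimed in the introduction.

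For the lower bound, let $M$ be any invariant perfect matching. We may assume that $\E|M(0)|<\infty$. Define $J_M$ like $J$, with $M(v)$ in place of $X_v$. It also satisfies \eqref{eq:flux}, so $J_M-J$ is a random integer $k$ that does not depend on the location. As $k$ is invariant under translations and $\Pi$ is ergodic, $k$ is independent of $\Pi$. Fix $k_0$ with $\P(k=k_0)>0$.

The event $\{J(0)\ge n\}$ occurs if the sites $0,-1,\dots,-(n-1)$ all jump to the right of $0$ and no positive site jumps into $(-\infty,0]$. Hence $\P(J(0)\ge n)\ge c\,2^{-n}G(n)$. If $J_M(0)\ge m\ge1$, then some site $-j$ with $j\ge m-1$ is matched at distance greater than $j$. Taking $m=n+k_0$ and $n$ large, we obtain
\[ \E\big(|M(0)|-m+2\big)_+\ge\sum_{j\ge m-1}\P(|M(0)|>j)\ge c\,\P(k=k_0)\,2^{-n}G(n). \]
The claim follows from \eqref{eq:G}.
\end{proof}

\end{document}
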